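# Generic potentials scatter every wave at every energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gell-Redman and Hassell constructed special smooth double wells whose scattering matrix never has the eigenvalue 1, and asked whether the generic well has this property. We prove that it does, in every dimension $n\ge2$ and for all nonzero coupling constants at once. More strongly, take any potential that decays faster than every Gaussian, and add an arbitrarily small random smooth perturbation supported in an arbitrarily small ball. Almost surely, the result scatters every exponentially bounded incident wave at every energy. The decay condition is sharp: a deep Gaussian well has non-scattering energies that no small perturbation in a fixed ball can remove.

## 1. Introduction

Throughout, $n\ge2$, $\Delta=\sum\partial_j^2$, and potentials are real, bounded and measurable. A *well* is a potential $V\le0$. We write $S_V(k)$ for the scattering matrix of $-\Delta+V$ at energy $k^2$.

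Following [GH], $V$ is *completely non-transparent* if 1 is not an eigenvalue of $S_V(k)$ for any $k>0$. We call $V$ *strongly non-transparent* if $\lambda V$ is completely non-transparent for every real $\lambda\ne0$.

An *incident wave* is a solution of $(\Delta+k^2)v=0$ on $\mathbb R^n$. The potential *scatters* $v$ if the resulting far field is nonzero (see §2). Complete non-transparency means that, at every $k$, the potential scatters every nonzero Herglotz wave
$$Eg(x)=\int_{S^{n-1}}e^{ikx\cdot\omega}g(\omega)\,d\omega,\qquad g\in L^2(S^{n-1}).$$

### Previous results

The main theorem of Gell-Redman and Hassell [GH] concerns a sum $V$ of two disjoint smooth radial wells, one a rescaled copy of the other. Given a sequence $\lambda_i\to\infty$, all $\lambda_iV$ are completely non-transparent, provided the ratio of the radii avoids a countable set. Their first open problem asks whether the generic well in $C_c^\infty(\mathbb R^n)$ is completely non-transparent. The analogue for obstacles had been observed by Eckmann and Pillet [EP].

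Later work, surveyed in [CV2], mainly exploits the boundary of the support.

* Corners, edges and certain weaker boundary singularities always scatter [BPS, PSV, EH, LHY].
* Free boundary methods treat much more general boundary singularities, for waves that do not vanish at the singular point [CV1, SS].
* For a constant refractive index on various smooth planar domains, each fixed Herglotz density is non-scattering for only finitely many $k$ [VX, X], and certain special waves always scatter [HV, H].

For some potentials with unbounded support, the non-scattering energies are known to be discrete [V]. Such energies do occur for many radial potentials, and for specially constructed ones [GN, SS].

These results do not apply to general $C^\infty$ potentials. To my knowledge the genericity problem has remained open.

### New results

Let $\Omega\subset\mathbb R^n$ be bounded, open and nonempty. Fix a nonzero $\varphi\in C_c^\infty((0,1)^n)$ with $0\le\varphi\le1$. For a dyadic cube $Q=2^{-j}(z+[0,1]^n)$, $z\in\mathbb Z^n$, put $\varphi_Q(x)=\varphi(2^jx-z)$. Define
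$$W=\sum_{j\ge0}2^{-j^2}\sum_{Q\subset\Omega,\ \operatorname{side}Q=2^{-j}}\xi_Q\varphi_Q,$$
where the $\xi_Q$ are independent and uniform on $[0,1]$. Then $W\ge0$. The map $\xi\mapsto W$ is continuous from the Hilbert cube into $C^\infty_{\overline\Omega}$, the Fréchet space of real smooth functions supported in $\overline\Omega$.

A potential is *super-Gaussian* if $e^{a|x|^2}V\in L^\infty$ for every $a$. A family $(V_\theta)_{\theta\in\Theta}$, with $\Theta\subset\mathbb R^d$ compact, is *admissible* if $\theta\mapsto V_\theta\in L^\infty$ is Lipschitz and $\sup_\theta\|e^{a|x|^2}V_\theta\|_\infty<\infty$ for every $a$.

**Theorem 1.** Let $(V_\theta)$ be admissible. Almost surely, the following hold simultaneously for all $\theta\in\Theta$, all real $t\ne0$ and all $k>0$.

(a) $V_\theta+tW$ scatters every nonzero incident wave that is $O(e^{c|x|})$ for some $c$. In particular, it is completely non-transparent.

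(b) If all $V_\theta$ are supported in a fixed ball, then $V_\theta+tW$ scatters every nonzero incident wave, with no growth condition.

No sign or smoothness condition is imposed on $V_\theta$, and $\Omega$ may be a tiny ball deep inside its support. Since $d$ is arbitrary, having a non-scattering energy is in this sense a condition of infinite codimension.

**Corollary 2.** The strongly non-transparent potentials form a dense $G_\delta$ subset of each of the following:

(i) $V_0+C^\infty_{\overline\Omega}$, for any super-Gaussian $V_0$;

(ii) the real spaces $C^\infty_{\overline\Omega}$, $C_c^\infty(\mathbb R^n)$ and $\mathcal S(\mathbb R^n)$, and the cone of wells in each of them.

In case (i) the set is also prevalent in the sense of [HSY].

This answers the question of [GH]. Because all couplings are covered, it also applies to acoustic scattering, where the potential is $k^2$ times a fixed contrast.

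The super-Gaussian hypothesis cannot be weakened to decay at any one Gaussian rate. Write $B_r=\{|x|<r\}$.

**Theorem 3.** Let $a,R>0$ and $G=e^{-a|x|^2}$. There is $\lambda_0=\lambda_0(n,a,R)>0$ with the following property. For every $\lambda\ge\lambda_0$ and every potential $Y$ supported in $\overline B_R$ with $Y\le\lambda G/2$, the operator $S_{Y-\lambda G}(k)$ has the eigenvalue 1 for some $k>2aR$.

Section 7 contains two complements. The exceptional radii in [GH] are unnecessary for non-transparency, and the disappearance of phase shifts found in [GH] occurs for generic wells.

**Method.** Since $S_V(k)-I$ is compact, Fredholm transversality does not apply, and we use a counting argument instead. We construct many test solutions that are almost orthogonal to $Vv$ for every normalized incident wave $v$. If $v$ is not scattered, each test solution imposes a very accurate condition on $W$. These conditions outnumber the degrees of freedom of $v$ at that accuracy. The use of metric entropy is in the spirit of Mandache [M].

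## 2. Preliminaries

Let $L^2_\sigma=\langle x\rangle^{-\sigma}L^2(\mathbb R^n)$ and $R_0=R_0(k)=(-\Delta-k^2-i0)^{-1}$. We use the following standard facts, valid for $\sigma>1/2$; see [A], [Ka] and [Y, Chapters 1, 6, 7].

**(F1)** The operator $R_0(k):L^2_\sigma\to L^2_{-\sigma}$ is compact, is locally Hölder continuous in norm for $k>0$, and tends to 0 in norm as $k\to\infty$. It is convolution with a radial fundamental solution, and $R_0(-\Delta-k^2)w=w$ for compactly supported $w\in H^2$. The operator $E:L^2(S^{n-1})\to L^2_{-\sigma}$ is bounded, injective and norm continuous in $k$. Moreover $\operatorname{Im}R_0=\kappa EE^*$, where $\kappa=\frac\pi2(2\pi)^{-n}k^{n-2}$.

**(F2)** If $\langle x\rangle^{2\sigma}V\in L^\infty$, then $I+R_0V$ is invertible on $L^2_{-\sigma}$ for every $k>0$, and
$$S_V(k)=I-2i\kappa E^*V(I+R_0V)^{-1}E.$$

We also use interior elliptic estimates, unique continuation from open sets, and Rellich's lemma.

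From now on $\sigma=1$. Write $\|f\|_\pm=\|\langle x\rangle^{\pm1}f\|_{L^2}$, $\|f\|_{B_r}=\|f\|_{L^2(B_r)}$ and $R_V=(I+R_0V)^{-1}R_0$. Unmarked norms of functions are $L^2$ norms.

For an incident wave $v$ with $Vv\in L^2_1$, the *total wave* and the *far field* are
$$\Psi_Vv=v-R_V(Vv),\qquad F_Vv=E^*(V\Psi_Vv).$$
Thus $u=\Psi_Vv$ is the unique function with $u-v\in L^2_{-1}$ and $v=u+R_0(Vu)$. It solves $(-\Delta+V-k^2)u=0$. Also, $S_V(k)g=g$ if and only if $F_VEg=0$.

Let $Y$ be a compactly supported potential. Put $u^*=\Psi_{V+Y}v$ and $u_h=\Psi_VEh$. Substituting $Eh=u_h+R_0Vu_h$ and using the symmetry of the kernel of $R_0$ gives
$$\int(V+Y)u^*Eh=\int(V+Y)u^*u_h+\int(v-u^*)Vu_h .$$
Consequently
$$\Big|\int Vv\,u_h+\int Yu^*u_h\Big|\le\|F_{V+Y}v\|\,\|h\|.\tag{1}$$

Let $\mathcal H_l$ be the space of spherical harmonics of degree $l$, and let $\mathcal P_L=\bigoplus_{l\le L}\mathcal H_l$. The dimension of $\mathcal H_l$ is nondecreasing in $l$. For $h\in\mathcal H_l$, the Funk–Hecke formula gives
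$$Eh(r\omega)=i^l\gamma_l\,r^ly(r)h(\omega),\qquad \gamma_l=\frac{2\pi^{n/2}(k/2)^l}{\Gamma(l+n/2)},\tag{2}$$
where, with $\nu=2l+n$,
$$y''+\frac{\nu-1}{r}y'+k^2y=0,\qquad y(0)=1,\quad y'(0)=0.\tag{3}$$

Projecting an incident wave onto $\mathcal P_l$ on each sphere $|x|=r$ gives a decomposition $v=v_{\le l}+v_{>l}$. By separation of variables, $v_{\le l}\in E\mathcal P_l$.

**Lemma 4.** Let $h\in\mathcal P_L$ with $L\ge2$, and let $0<r'\le r$. Then
$$\|Eh\|_{B_r}\le(r/r')^{L+n/2}\|Eh\|_{B_{r'}},\qquad \|h\|\le e^{CL\log L}\|Eh\|_{B_1},$$
with $C$ uniform for $k$ in compact subsets of $(0,\infty)$.

*Proof.* By orthogonality we may assume $h\in\mathcal H_l$. Then $\|Eh\|_{B_r}^2=\gamma_l^2\|h\|^2\int_0^ry^2s^{\nu-1}ds$. Put $f(r)=\nu\int_0^ry^2s^{\nu-1}ds-r^\nu y^2$. By (3),
$$k^2f'=-2k^2r^\nu yy'=(r^\nu y'^2)'+(\nu-2)r^{\nu-1}y'^2 .$$
Hence $f\ge0$. This says that $r^{-\nu}\int_0^ry^2s^{\nu-1}ds$ is nonincreasing, which proves the first bound.

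The energy $y'^2+k^2y^2$ is nonincreasing, so $|y'|\le k$ and $y\ge1/2$ on $[0,1/(2k)]$. Together with the formula for $\gamma_l$, this gives the second bound. ∎

## 3. Reduction, and growth of test solutions

### Reduction of Theorem 1

Suppose $V_\theta+tW$ does not scatter some $v\ne0$. The total wave $u$ is continuous and nonzero, so by unique continuation it does not vanish identically on $\Omega$. After multiplying $v$ by a constant, we have $|u|\ge2$ on a ball in $\Omega$ with rational centre and radius.

There are countably many such balls, so we may fix one. We may likewise fix compact intervals $I_1\subset\mathbb R\setminus\{0\}$ for $t$ and $I_2\subset(0,\infty)$ for $k$. Translations and dilations preserve the hypotheses, except that they move and rescale the dyadic grid. So we may assume that the ball is $B_3\subset\Omega$.

It therefore suffices to show that the following event is null:

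$(*)$ For some $(\theta,t,k)\in\Theta\times I_1\times I_2$ and some incident wave $v$ in the relevant class, the potential $V=V_\theta+tW$ satisfies $F_Vv=0$ and $|\Psi_Vv|\ge2$ on $B_3$.

Let $\mathcal K$ be the set of all possible potentials $V_\theta+tW$ with $\theta\in\Theta$ and $t\in I_1$. These are uniformly super-Gaussian, so
$$\|e^{|x|^2}(V-V')\|_\infty\le C\|V-V'\|_\infty^{1/2}\qquad(V,V'\in\mathcal K).\tag{4}$$
In particular, $\mathcal K$ is compact in the norm on the left. By (F1) and (F2), the operators $(I+R_0V)^{-1}$ and $R_V:L^2_1\to L^2_{-1}$ are uniformly bounded on $\mathcal K\times I_2$. Until the end of the proof of Theorem 1, all estimates are uniform on this set, and $L$ is a sufficiently large integer.

Choose the generation $j$ whose cubes have side in $(L^{-2}/2,L^{-2}]$. Let $\mathcal Q$ be the set of cubes of this generation contained in $B_3$. They cover $\overline B_2$, and
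$$J:=\#\mathcal Q\le CL^{2n},\qquad \alpha:=2^{-j^2}\in[e^{-L},1].$$

### The growth estimate

It is important for Theorem 1(a) that the exponent in the next lemma is $L+O(1)$, and not merely $O(L)$.

**Lemma 5.** There is $C_0\ge1$ such that, for large $L$, $h\in\mathcal P_L$ and $u=\Psi_VEh$,
$$\|u\|_{B_r}\le(C_0r)^{L+n}\|u\|_{B_1}\quad(r\ge1),\qquad \|h\|\le e^{C_0L\log L}\|u\|_{B_1}.$$

*Proof.* Put $v=Eh$, $\rho=\sqrt L$ and $\mu=L+n/2$.

*Step 1: radii $r\ge\rho$.* Suppose a function $f$ satisfies $\|f\|_{B_r}\le A(r/\rho)^\mu$ for $r\ge\rho$. We have $\langle x\rangle|V|\le Ce^{-2|x|^2}$ and $2^\mu\le e^L$. Summing over dyadic shells gives
$$\|Vf\|_+\le C\|f\|_{B_\rho}+CA\sum_{i\ge0}e^{-2\cdot4^iL}2^{(i+1)\mu}\le C\|f\|_{B_\rho}+CAe^{-L}.\tag{5}$$

By Lemma 4 and (5), $\|Vv\|_+\le C\|v\|_{B_\rho}$. Since $u=v-R_VVv$, it follows that
$$\|u\|_{B_r}\le C\rho\,(r/\rho)^\mu\|v\|_{B_\rho}\qquad(r\ge\rho).$$
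Now apply (5) to $u$ and use $v=u+R_0Vu$. This gives
$$\|v\|_{B_\rho}\le C\rho\|u\|_{B_\rho}+C\rho^2e^{-L}\|v\|_{B_\rho}.$$
The last term can be absorbed. Hence
$$\|v\|_{B_\rho}\le C\rho\|u\|_{B_\rho},\qquad \|u\|_{B_r}\le CL(r/\rho)^\mu\|u\|_{B_\rho}\quad(r\ge\rho).\tag{6}$$

*Step 2: a Carleman estimate.* We use the standard device of perturbing a logarithmic weight; compare [KT]. Put
$$\Phi(\tau)=(L+2\sqrt L)\tau-\tfrac12(\log L)\tau^2,\qquad \psi(r)=r^{-1}e^{-\Phi(\log r)}.$$
For $1/4\le e^\tau\le3\rho$ we have $L+\sqrt L\le\Phi'\le L+3\sqrt L$. So $\psi$ is decreasing on $[1/4,3\rho]$, $\psi(1)=1$, and
$$\psi(1/4)\le5^L,\qquad \psi(2\rho)\le2^{-L-\sqrt L}\psi(\rho),\qquad \psi(r)^{-1}\le(er)^L\quad(1\le r\le\rho).\tag{7}$$

Let $f\in H^2$ be supported in $1/4\le|x|\le3\rho$. Write $x=r\omega$ and $r=e^\tau$. Put
$$z=e^{-\Phi}r^{(n-2)/2}f,\qquad \Lambda=\big(-\Delta_{S^{n-1}}+(n-2)^2/4\big)^{1/2}\ge0.$$
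Then
$$e^{-\Phi}r^{(n+2)/2}\Delta f=(\partial_\tau+\Phi'+\Lambda)z_1,\qquad z_1=(\partial_\tau+\Phi'-\Lambda)z.$$
Integration by parts in $L^2(d\tau\,d\omega)$ gives
$$\operatorname{Re}\langle(\partial_\tau+\Phi'+\Lambda)z_1,z_1\rangle\ge L\|z_1\|^2,$$
$$\|z_1\|^2=\|\partial_\tau z\|^2+\|(\Phi'-\Lambda)z\|^2+(\log L)\|z\|^2 .$$
In the $x$ variables these imply $L\sqrt{\log L}\,\|\psi f\|\le\|\psi|x|^2\Delta f\|\le9L\|\psi\Delta f\|$. Since $V-k^2$ is bounded, for large $L$ we obtain
$$\|\psi f\|\le\|\psi(\Delta+k^2-V)f\|.\tag{8}$$

*Step 3: radii $r\le\rho$.* Apply (8) to $f=\chi u$. Here $\chi=1$ on $1/2\le|x|\le2\rho$, and $\chi$ is supported in $1/4\le|x|\le2\rho(1+1/L)$. We choose $\chi$ with its first two derivatives bounded by a power of $L$. Caccioppoli's inequality on the two transition regions gives
$$\|\psi\chi u\|\le L^C\psi(1/4)\|u\|_{B_1}+L^C\psi(2\rho)\|u\|_{B_{2\rho(1+2/L)}}.$$
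By (6), the last norm is at most $CL2^L\|u\|_{B_\rho}$. The factor $2^{-\sqrt L}$ in (7) beats every power of $L$. Therefore, for $1\le r\le\rho$,
$$\psi(r)\|u\|_{B_r}\le\|u\|_{B_1}+\|\psi\chi u\|\le6^L\|u\|_{B_1}+\tfrac12\psi(\rho)\|u\|_{B_\rho}.$$
Taking first $r=\rho$ and then general $r$, we get $\|u\|_{B_r}\le2(6er)^L\|u\|_{B_1}$ for $1\le r\le\rho$.

Combining this with (6) proves the first assertion. The second follows from Lemma 4 and $\|v\|_{B_1}\le C\rho\|u\|_{B_\rho}$. ∎

The next lemma shows that the bumps in $\mathcal Q$ detect every test solution.

**Lemma 6.** Fix $A>0$ and let $L$ be large, depending also on $A$. Let $u\in\Psi_VE\mathcal P_L$. Let $f\in C^1(B_3)$ satisfy $|f|\ge1$ and $|\nabla f|\le A$. Then
$$\max_{Q\in\mathcal Q}\Big|\int\varphi_Qfu\Big|\ge e^{-L}\|u\|_{B_1}.$$

*Proof.* Assume $u\neq0$, and put $H(r)=\max_{\overline B_r}|u|$. Interior estimates and Lemma 5 give $H(2)\le C\|u\|_{B_3}\le C_1^LH(1)$. So some $r\in\{1,1+1/L,\dots,2-1/L\}$ satisfies $H(r+1/L)\le C_1H(r)$.

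Choose $x_*\in\overline B_r$ with $|u(x_*)|=H(r)$. On $B(x_*,1/L)$ we have $|u|+|\Delta u|\le CH(r)$. Hence $|\nabla u|\le CLH(r)$ on $B(x_*,1/(2L))$.

On a cube $Q\in\mathcal Q$ containing $x_*$ we therefore have $fu=f(x_*)u(x_*)(1+O(1/L))$. Thus
$$\Big|\int\varphi_Qfu\Big|\ge\tfrac12H(r)\int\varphi_Q\ge cL^{-2n}\|u\|_{B_1}\ge e^{-L}\|u\|_{B_1}.\qquad∎$$

## 4. A small far field is improbable

We treat cases (a) and (b) of Theorem 1 together. Choose $M$ so that $e^M$ is an integer with $e^M\ge(30C_0)^2$, and put
$$\varepsilon=e^{-ML}.$$
In case (b), fix $R\ge4$ with all of $\mathcal K$ supported in $B_R$, and put $s=R(C_0Re^{3M})^{12}$.

### Compact classes of incident waves

Let $\pi_j$ denote the homogeneous part of degree $j$ in the Taylor series of $v$ at 0. For an integer $m\ge1$, let $\mathcal I_k(m)$ be the set of incident waves with wave number $k$ such that $\max_{|x|=1}|\pi_j|\le b_j$ for all $j$, where
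$$b_j=m^{j+1}/j!\ \text{ in case (a)},\qquad b_j=ms^{-j}\ \text{ in case (b)}.$$

Every wave allowed in Theorem 1 belongs to some $\mathcal I_k(m)$. Indeed, $e^{kx_{n+1}}v(x)$ is harmonic on $\mathbb R^{n+1}$. So the Taylor series of $v$ converges everywhere, and the derivative estimates for harmonic functions give
$$\max_{|x|=1}|\pi_j|\le\big((n+1)e/r\big)^je^{kr}\sup_{B_r}|v|\qquad(r>0).$$
Take $r=\max(j,1)$ in case (a), and $r=(n+1)es$ in case (b).

In case (b) we enlarge $\mathcal I_k(m)$ to all Helmholtz solutions on $B_s$ that satisfy the same coefficient bounds. Only their values on $B_R$ matter, and the formulas of §2 apply unchanged. In both cases $\mathcal I_k(m)$ is then compact for locally uniform convergence.

It suffices to treat $(*)$ for each fixed $m$. From now on, constants and the threshold for $L$ may depend on $m$. The numbers $C_0$, $M$ and $s$ do not.

Define
$$p=\lceil3ML/\log L\rceil\ \text{ in case (a)},\qquad p=\lfloor L/12\rfloor\ \text{ in case (b)}.$$
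Put $q=10(p+1)$ and $D=\dim\mathcal P_p$. For large $L$ we have $L-q\ge p$ and $D\ge p\ge L/\log L$. Hence
$$\dim\mathcal P_L-\dim\mathcal P_{L-q}\ge q\dim\mathcal H_p\ge10D.\tag{9}$$

**Lemma 7.** For large $L$, $v\in\mathcal I_k(m)$ and $u\in\Psi_VE\mathcal P_L$,
$$\|\Psi_Vv_{>p}\|_{B_3}\le\varepsilon,\qquad \int|Vv_{>L-q}\,u|\le\varepsilon^2\|u\|_{B_1}.$$

*Proof.* The restriction of $\pi_j$ to the unit sphere lies in $\mathcal P_j$. Therefore
$$\|v_{>l}(r\,\cdot)\|_{L^2(S^{n-1})}\le C\sum_{j>l}b_jr^j.\tag{10}$$
Also, $\|\Psi_Vv_{>p}\|_{B_3}\le\|v_{>p}\|_{B_3}+C\|Vv_{>p}\|_+$.

*Case (b).* For $r\le R$ and $l\ge p$, the right side of (10) is at most $C(R/s)^p\le C(C_0Re^{3M})^{-L}$. Both claims follow, the second by Lemma 5.

*Case (a).* The right side of (10) is at most $C(mr)^le^{mr}/l!$. Hence
$$\|\Psi_Vv_{>p}\|_{B_3}\le C\|e^{-2|x|^2}v_{>p}\|\le C\frac{m^p}{p!}\sup_rr^pe^{-r^2}\le C(em)^pp^{-p/2}.$$
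The last expression is $e^{-(3/2+o(1))ML}$, which proves the first claim.

For the second claim put $l=L-q$, and let $a>0$. On the shell $i-1\le|x|<i$ we have $|V|\le C_ae^{-2ai^2}$. By Cauchy–Schwarz and Lemma 5, the integral is at most $\|u\|_{B_1}$ times
$$C_a\sum_{i\ge1}e^{-2ai^2}\,i^{n/2}\frac{(mi)^le^{mi}}{l!}(C_0i)^{L+n}\le C_a'\frac{(C_0m)^L}{l!}\sup_rr^{2L}e^{-ar^2}.$$
The supremum equals $(L/(ea))^L$. Since $q\log L\le31ML$, we have
$$l!\ge L!\,L^{-q}\ge(L/e)^Le^{-31ML}.$$
So the bound is at most $C_a'(C_0me^{31M}/a)^L$. Choose $a=C_0me^{34M}$, and then take $L$ large. ∎

### The probability estimate

For fixed $(\theta,t,k)$, let $\mathcal E_L(\theta,t,k)$ be the event that some $v\in\mathcal I_k(m)$ satisfies
$$|\Psi_{V_\theta+tW}v|\ge1\ \text{ on }B_3,\qquad \|F_{V_\theta+tW}v\|\le e^{-L^{3/2}}.$$
These conditions are closed in $(\xi,v)$, and $\mathcal I_k(m)$ is compact. So the event is closed, and in particular measurable.

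**Proposition 8.** For large $L$, uniformly in $(\theta,t,k)\in\Theta\times I_1\times I_2$,
$$\mathbb P\big(\mathcal E_L(\theta,t,k)\big)\le e^{-L^2/\log L}.$$

*Proof.* *Step 1: conditioning.* Condition on all $\xi_Q$ with $Q\notin\mathcal Q$, and on $\lfloor\xi_Q/\varepsilon\rfloor$ for $Q\in\mathcal Q$. Since $1/\varepsilon$ is an integer, the potential becomes $V+Y$, where $V\in\mathcal K$ is fixed and
$$Y=\varepsilon t\alpha\sum_{Q\in\mathcal Q}\zeta_Q\varphi_Q .$$
The $\zeta_Q$ are independent and uniform on $[0,1]$. Note that $Y$ is supported in $B_3$ and $\|Y\|_\infty\le C\varepsilon$. It suffices to bound the conditional probability.

*Step 2: test solutions.* By Lemma 5, the map $h\mapsto\Psi_VEh|_{B_1}$ is injective on $\mathcal P_L$. By (9), the space
$$\Big\{u\in\Psi_VE\mathcal P_L:\ \int Vu\,Eg=0\ \text{ for all }g\in\mathcal P_{L-q}\Big\}$$
has dimension at least $N:=10D$. Choose $u_1,\dots,u_N$ in it that are orthonormal in $L^2(B_1)$. They do not depend on $\zeta$.

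By Lemma 7, $|\int Vvu_i|\le\varepsilon^2$ for every $v\in\mathcal I_k(m)$. Suppose $v$ witnesses the event, and put $u^*=\Psi_{V+Y}v$. Then (1) and Lemma 5 give
$$\Big|\int Yu^*u_i\Big|\le\varepsilon^2+e^{-L^{3/2}+C_0L\log L}\le2\varepsilon^2\qquad(1\le i\le N).\tag{11}$$

*Step 3: a net for the total waves.* Let $\mathcal F$ be the set of all functions $f=\Psi_{V+Y}v|_{B_3}$ satisfying $|f|\ge1$, as $\zeta$ ranges over $[0,1]^{\mathcal Q}$ and $v$ over $\mathcal I_k(m)$. These total waves are bounded in $L^2(B_4)$. By interior estimates, $\mathcal F$ is bounded in $C^1(B_3)$, independently of $L$.

We have
$$\Psi_{V+Y}v=\Psi_Vv_{\le p}+\Psi_Vv_{>p}-R_V(Y\Psi_{V+Y}v).$$
By Lemma 7, every element of $\mathcal F$ thus lies within $C\varepsilon$, in $L^2(B_3)$, of the space $\Psi_VE\mathcal P_p$. This space has complex dimension at most $D$. By the usual volume bound, there is a $C\varepsilon$-net $\mathcal N\subset\mathcal F$, independent of $\zeta$, with
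$$\#\mathcal N\le(C/\varepsilon)^{2D}\le\varepsilon^{-3D}.$$

In (11), replace $u^*$ by a nearest $f\in\mathcal N$. The error is at most $C\varepsilon^2\|u_i\|_{B_3}\le C\varepsilon^2(3C_0)^L$. Now divide by $\varepsilon|t|\alpha$ and use $\alpha\ge e^{-L}$. The event implies that some $f\in\mathcal N$ satisfies
$$\Big|\sum_QT_{iQ}\zeta_Q\Big|\le\eta:=\varepsilon(10C_0)^L\quad(1\le i\le N),\qquad\text{where } T_{iQ}=\int\varphi_Qfu_i.\tag{12}$$

*Step 4: the probability of (12) for one $f$.* Lemma 6, applied to $\sum c_iu_i$, gives $|T^{\mathsf T}c|\ge e^{-L}|c|$ for all $c\in\mathbb C^N$. Hence $\det(TT^*)\ge e^{-2LN}$.

There are at most $J^N$ minors of size $N$. By the Cauchy–Binet formula, one of them has modulus at least $(e^L\sqrt J)^{-N}$. Expand this minor multilinearly in the real and imaginary parts of its rows. For some choice of real or imaginary part in each row, we obtain a real $N\times N$ matrix $T'$ with
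$$|\det T'|\ge(2e^L\sqrt J)^{-N}.$$

Let $\zeta'$ consist of the $N$ corresponding variables, and fix all the others. Then (12) confines $T'\zeta'$ to a cube of side $2\eta$. So the probability of (12) is at most
$$\big(4\eta e^L\sqrt J\big)^N\le\big(\varepsilon(30C_0)^L\big)^N\le\varepsilon^{N/2}=\varepsilon^{5D}.$$
Summing over $\mathcal N$ gives the bound $\varepsilon^{2D}=e^{-2MLD}\le e^{-L^2/\log L}$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** Put $\delta=e^{-L^{7/4}}$. Choose a set of at most $C\delta^{-d-2}$ points of $\Theta\times I_1\times I_2$ such that every $(\theta,t,k)$ is within $\delta$ of a chosen point $(\theta',t',k')$ with $k'\le k$.

Suppose $(*)$ holds with parameters $(\theta,t,k)$ and a wave $v\in\mathcal I_k(m)$. Put
$$V=V_\theta+tW,\qquad V'=V_{\theta'}+t'W,\qquad v'(x)=v(k'x/k).$$
Since $k'\le k$, we have $v'\in\mathcal I_{k'}(m)$. Moreover,
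$$|v'(x)-v(x)|\le C\delta\sum_jjb_j|x|^j.$$
This is at most $C\delta e^{2m|x|}$ in case (a), and at most $C\delta$ on $B_R$ in case (b).

By (4), (F1) and the uniform bound on $(I+R_0V)^{-1}$, there is $\beta\in(0,1/2]$ such that
$$\|R_{V'}(k')-R_V(k)\|_{L^2_1\to L^2_{-1}}\le C\delta^\beta .$$
Let $u$ and $u'$ be the two total waves. The preceding estimates and the Gaussian decay of the potentials give
$$\|u'-u\|_{B_4}+\|V'u'-Vu\|_{L^1}\le C\delta^\beta,\qquad \||x|Vu\|_{L^1}\le C.$$
Interior estimates then give $\sup_{B_3}|u'-u|\le C\delta^\beta\le1$. Since $F_Vv(\omega)=\int e^{-ikx\cdot\omega}Vu\,dx=0$, we also get
$$\|F_{V'}v'\|\le C\delta^\beta\le e^{-L^{3/2}}.$$

Thus $\mathcal E_L(\theta',t',k')$ occurs. By Proposition 8, the event $(*)$ for this $m$ is contained in an event of probability at most
$$C\exp\big((d+2)L^{7/4}-L^2/\log L\big).$$
This tends to 0 as $L\to\infty$. ∎

**Proof of Corollary 2.** Give potentials the norm $\|\langle x\rangle^2V\|_\infty$, and let $(e_i)$ be an orthonormal basis of $L^2(S^{n-1})$. Let $\mathcal C_{i,j}$ be the set of $V$ for which there exist $k,|\lambda|\in[1/j,j]$ and $g$ with
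$$\|g\|\le1,\qquad |\langle g,e_i\rangle|\ge1/j,\qquad S_{\lambda V}(k)g=g.$$
The operator $S_{\lambda V}(k)$ is norm continuous in $(V,\lambda,k)$, and the unit ball of $L^2(S^{n-1})$ is weakly sequentially compact. So $\mathcal C_{i,j}$ is closed.

The strongly non-transparent potentials are exactly those outside $\bigcup_{i,j}\mathcal C_{i,j}$. Each listed space embeds continuously in this normed space, so they form a $G_\delta$ subset of each.

Now let $V_1$ be super-Gaussian. Apply Theorem 1 to the families $V_\theta=\theta V_1$, $|\theta|\le j$, for $j=1,2,\dots$. Almost surely, $V_1+tW$ is strongly non-transparent for every $t\ne0$.

Letting $t\uparrow0$ approximates $V_1$, and does so by wells if $V_1$ is a well. This proves all the density statements. For $\mathcal S$ and its cone of wells, first approximate by a compactly supported function using a cutoff.

Finally, take $t=1$. The law of $W$ is compactly supported, and it gives full measure to every translate of the set in (i), regarded as a subset of $C^\infty_{\overline\Omega}$. This is the definition of prevalence. ∎

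## 6. Gaussian tails: proof of Theorem 3

For a potential $U\ge0$ with $\langle x\rangle^2U\in L^\infty$, put
$$K(k)=U^{1/2}R_0(k)U^{1/2},\qquad Z(k)=U^{1/2}E.$$
If $w\in C_c^\infty$ and $U$ has a positive lower bound on $\operatorname{supp}w$, then (F1) gives
$$\langle Kf,f\rangle=\int\big(|\nabla w|^2-k^2|w|^2\big)\qquad\text{for }f=U^{-1/2}(-\Delta-k^2)w.\tag{13}$$

In this section $U=\lambda G-Y$, so that $\lambda G/2\le U\le CG$.

**Step 1: a non-scattered wave with $G^{1/2}v\in L^2$.** This step adapts the variational method for transmission eigenvalues of [PS, Ki].

Let $N_k=\ker Z(k)^*$. We claim that $N_k$ is the closure of the set of functions $f$ in (13). The orthogonal complement of that set consists of the functions $U^{1/2}v\in L^2$ with $v$ an incident wave. Since $G$ is radial and comparable to $U$, we have $U^{1/2}v_{\le l}\to U^{1/2}v$ in $L^2$. So this complement is $\overline{\operatorname{ran}Z(k)}$, which proves the claim.

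By (13), the compression of $K(k)$ to $N_k$ has a real quadratic form. It is therefore self-adjoint, and it is compact. Put
$$\mu(k)=\sup\{\langle K(k)f,f\rangle:\ f\in N_k,\ \|f\|\le1\}.$$

The function $\mu$ is lower semicontinuous. Indeed, it is the supremum of 0 and the continuous functions
$$k\mapsto\frac{\int(|\nabla w|^2-k^2|w|^2)}{\int U^{-1}|(\Delta+k^2)w|^2},\qquad 0\ne w\in C_c^\infty .$$
It is also upper semicontinuous. If $k_j\to k$, a subsequence of maximizers $f_j$ converges weakly to some $f\in N_k$ with $\|f\|\le1$. By compactness and norm continuity, $\langle K(k_j)f_j,f_j\rangle\to\langle K(k)f,f\rangle$.

Fix $w$ for which the numerator above is positive at $k=2aR$. Since $U^{-1}\le2/(\lambda G)$, we get $\mu(2aR)\ge c\lambda$ with $c=c(n,a,R)>0$. Take $\lambda_0=2/c$. By (F1), $\mu(k)\to0$ as $k\to\infty$. Hence $\mu(k)=1$ for some $k>2aR$. Fix this $k$.

There is a nonzero $f\in N_k$ with $f-Kf\perp N_k$. Put
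$$u=U^{-1/2}f,\qquad v=U^{-1/2}(f-Kf)=u-R_0(Uu).$$
Then $v$ is an incident wave, $G^{1/2}v\in L^2$, and $u=\Psi_{-U}v$. In particular $v\ne0$. Moreover $F_{-U}v=-Z^*f=0$.

**Step 2: $v$ is a Herglotz wave.** Write $v=\sum_lEg_l$ with $g_l\in\mathcal H_l$. We show that
$$\|g_l\|\le C(2aR/k)^l.\tag{14}$$
Given (14), $g=\sum g_l$ is a nonzero element of $L^2(S^{n-1})$ with $v=Eg$. Then $S_{-U}(k)g=g$, and the theorem follows.

Let $l$ be large with $g_l\neq0$. Put $h=\overline{g_l}$ and $u_h=\Psi_{-\lambda G}Eh$. By rotation invariance,
$$u_h(r\omega)=c_lr^l\tilde y(r)h(\omega),\qquad c_l\ne0,$$
where $\tilde y$ solves (3) with $k^2$ replaced by $k^2+\lambda G$.

The operator $K_0=\lambda G^{1/2}R_0G^{1/2}$ is compact and preserves angular degree. So for large $l$ its norm on functions of angular degree $l$ is at most $1/2$. We have $G^{1/2}Eh=(I-K_0)G^{1/2}u_h$, and $Eg_l=(-1)^l\overline{Eh}$ by (2). Hence
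$$\Big|\int Gvu_h\Big|=\big|\langle G^{1/2}u_h,G^{1/2}Eh\rangle\big|\ge\tfrac13\|G^{1/2}u_h\|\,\|G^{1/2}Eh\|.$$
By (1) with $V=-\lambda G$, we have $\lambda\int Gvu_h=\int Yuu_h$. Therefore
$$\|G^{1/2}u_h\|\,\|G^{1/2}Eh\|\le C\|u_h\|_{B_R}.\tag{15}$$

Put $b=k^2+\lambda$ and recall $\nu=2l+n$. We claim that
$$e^{-br^2/\nu}\le y(r),\ \tilde y(r)\le1\qquad\text{for }0\le r<\nu/(2\sqrt b).\tag{16}$$
While $\tilde y>0$, the function $z=-\tilde y'/\tilde y$ satisfies
$$(r^{\nu-1}z)'=r^{\nu-1}(k^2+\lambda G+z^2),\qquad z(0)=0.$$
So $0\le z\le2br/\nu$ for as long as $z\le\sqrt b$. On the stated interval $2br/\nu<\sqrt b$, so by continuity this bound persists throughout it. Integrating gives (16) for $\tilde y$. The proof for $y$ is the same.

Let
$$m_l=\int_0^\infty e^{-ar^2}r^{\nu-1}dr=\tfrac12a^{-\nu/2}\Gamma(\nu/2).$$
The probability measure $m_l^{-1}e^{-ar^2}r^{\nu-1}dr$ has second moment $\nu/(2a)$. It therefore gives mass at least $1/2$ to $\{r^2\le\nu/a\}$. For large $l$, (16) gives $y,\tilde y\ge e^{-b/a}$ on this set. Thus
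$$\|G^{1/2}u_h\|\ge c|c_l|m_l^{1/2}\|h\|,\qquad \|G^{1/2}Eh\|\ge c\gamma_lm_l^{1/2}\|h\|,\qquad \|u_h\|_{B_R}\le|c_l|R^{\nu/2}\|h\|.$$
Inserting these into (15) gives $\gamma_lm_l\|h\|\le CR^l$. Since $\gamma_lm_l=(\pi/a)^{n/2}(k/(2a))^l$, this is (14). ∎

## 7. Two complements

### Double wells need no exceptional radii

**Proposition 9.** Let $V_1$ and $V_2$ be nonzero potentials, each of one sign, supported in disjoint closed balls and radial about the respective centres $x_1$, $x_2$. Then $V_1+V_2$ is strongly non-transparent.

In particular, the double wells of [GH] are completely non-transparent for every ratio of radii allowed there by disjointness, and for every nonzero coupling.

*Proof.* The hypotheses are preserved under multiplication by $\lambda\neq0$. So suppose that $S_{V_1+V_2}(k)g=g$ with $g\ne0$.

By Rellich's lemma and unique continuation, the scattered wave vanishes outside the two balls. It therefore splits as $w_1+w_2$, where $w_j\in H^2$ is supported in the $j$th ball and
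$$(-\Delta-k^2)w_j=-V_j(Eg+w_j).$$
Thus $S_{V_j}(k)g=g$ for $j=1,2$.

Translate $x_j$ to the origin, which replaces $g$ by $p_j=e^{ikx_j\cdot\omega}g$. Write $V_j=\pm U$ with $U\ge0$. In the notation of §6,
$$S_{V_j}-I=\mp2i\kappa Z^*(I\pm K)^{-1}Z.$$
This operator preserves each $\mathcal H_l$. For large $l$, the norm of $K$ in angular degree $l$ is less than $1/2$, so $(I\pm K)^{-1}$ has positive real part there. Also $Z$ is injective, because Herglotz waves are real analytic. Hence $S_{V_j}-I$ is injective on $\mathcal H_l$ for large $l$, and $p_j$ is a polynomial on the sphere.

Now $p_1=e^{ik(x_1-x_2)\cdot\omega}p_2$. Restrict this identity to a great circle through the direction of $x_1-x_2$ on which $p_2\not\equiv0$. It follows that $\exp\big(ik|x_1-x_2|(z+z^{-1})/2\big)$ is a rational function of $z$. This is false, since it has an essential singularity at 0. ∎

### Phase shifts disappear generically

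The next statement is sketched in [GH, §5]. We include a short complete proof.

**Proposition 10.** Let $V\in C_c^\infty$ be a nonzero well. For every large $\lambda$ there are $k_0>0$ and a continuous function $\delta:(k_0,\infty)\to(0,\pi)$ such that $e^{2i\delta(k)}$ is an eigenvalue of $S_{\lambda V}(k)$, and $\delta(k)\to\pi$ as $k\downarrow k_0$.

*Proof.* Take $U=-\lambda V$ in the notation of §6. By (F1) and (F2), $I-K$ is invertible, $\operatorname{Im}K=\kappa ZZ^*\ne0$, and
$$S_{\lambda V}=I+2i\kappa Z^*(I-K)^{-1}Z.$$
Put
$$A(k,c)=I-\operatorname{Re}K+c\operatorname{Im}K,\qquad c(k)=\inf\{c:\ A(k,c)\ge0\}\in(-\infty,+\infty].$$

We first show that $c(k)$ is continuous. If $c<c(k)$, then $A(k,c)\not\ge0$, which is an open condition on $k$. If $c>c(k)$, a null vector $f$ of $A(k,c)$ satisfies $(\operatorname{Im}K)f=0$. Hence $(I-K)f=0$, and so $f=0$. Since $A(k,c)-I$ is compact, $A(k,c)$ then has a positive lower bound, which is again an open condition.

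For large $k$, $c(k)$ is finite because $\|K\|\to0$. Next, choose $w\in C_c^\infty(\{V<0\})$ with $\int|\nabla w|^2>\int|w|^2$, and apply (13) at $k=1$. Then $\langle Kf,f\rangle$ is a fixed positive number, while $\|f\|^2=O(1/\lambda)$. So $c(1)=+\infty$ for large $\lambda$. Let $k_0$ be the largest $k$ with $c(k)=+\infty$.

For $k>k_0$ and $c=c(k)$, the minimality of $c$ shows that $A(k,c)$ has a null vector $f\ne0$. That is,
$$(I-K)f=-(c+i)\kappa ZZ^*f.$$
So $g=Z^*f$ is nonzero, and $S_{\lambda V}g=\frac{c-i}{c+i}\,g$. Define $\delta(k)\in(0,\pi)$ by $\cot\delta(k)=-c(k)$. ∎

By Corollary 2, for a generic well $V$ the limit 1 of this branch is not an eigenvalue of $S_{\lambda V}(k_0)$, for any large $\lambda$. The failure of continuity that [GH] used to refute Newton's "micro-Levinson theorem" [N] is therefore generic.
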